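\documentclass[reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\eulerian}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eee}{{\rm e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\asc}{asc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Neighborliness of random walks]{Neighborliness of high-dimensional random walks: the sharp threshold, Eulerian numbers, and spread measures}
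\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{n,d}$ be the convex hull of an $n$-step random walk in $\R^d$ whose increments are exchangeable and in general position. Kabluchko and Marynych found the weak and strong thresholds for the expected number of $(k-1)$-dimensional faces of $C_{n,d}$. We study the probability that $C_{n,d}$ is $k$-neighborly. Whenever $n/k\to\infty$, we prove that it jumps from $0$ to $1$ at $d\sim \eee k\log(n/k)$, whatever the law of the increments. In particular, for fixed $k$ neighborliness is lost exactly at the strong threshold. When $k$, $d$ and $n$ are proportional the picture is different: a bound in terms of Eulerian numbers shows that neighborliness persists strictly beyond the strong threshold, for every ratio $d/n\in(0,1)$.
\end{abstract}

\keywords{Random walks, convex hulls, neighborliness, threshold phenomena, Stirling numbers, Eulerian numbers, cycle lemma, spread measures}
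\subjclass[2020]{Primary: 60D05; Secondary: 52A22, 52A23, 60C05, 60G50}

\maketitle
\tableofcontents

\section{Introduction and summary of main results}

\subsection{Introduction}
This paper locates the point at which the convex hull of a high-dimensional random walk ceases to be neighborly. The convex hull of finitely many points is \emph{$k$-neighborly} if any $k$ of the points span a $(k-1)$-dimensional face. A $k$-tuple which fails to do so will be called a \emph{non-face}.

Following Vershik and Sporyshev~\cite{VS} and Donoho and Tanner~\cite{DT05,DT09}, one usually describes the neighborliness of a random polytope by two thresholds. At the \emph{weak} threshold the expected proportion of non-faces passes from $0$ to $1$. At the \emph{strong} threshold their expected number passes from $0$ to $\infty$. Below the strong threshold the polytope is neighborly with high probability, by Markov's inequality. Between the two thresholds the expectation does not decide the matter, since a large mean may be produced by rare outcomes.

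\subsection{Convex hulls of random walks}
Let $\xi_1,\ldots,\xi_n$ be random vectors in $\R^d$, and put $S_0:=0$, $S_i:=\xi_1+\cdots+\xi_i$ and $C_{n,d}:=\conv(S_0,\ldots,S_n)$. Throughout, $1\leq k\leq d\leq n$, and we make two assumptions.
\begin{itemize}
\item[(Ex)] The law of $(\xi_1,\ldots,\xi_n)$ is invariant under permutations.
\item[(GP)] Any $d$ of the vectors $S_1,\ldots,S_n$ are linearly independent almost surely.
\end{itemize}
Both hold for i.i.d.\ increments with a density. We write
$$
p(n,d,k):=\P[C_{n,d}\text{ is $k$-neighborly}].
$$

Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ} showed that the expected face numbers of $C_{n,d}$ do not depend on the law of the increments. By their formula, the expected number of non-faces with $k$ elements is
\begin{equation}\label{eq:KVZ}
\frac{2\,(k-1)!}{n!}\sum_{j\in\{d+2,d+4,\ldots\}}\stirling{n+1}{j}\stirlingsec{j}{k},
\end{equation}
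where $\stirling{\cdot}{\cdot}$ and $\stirlingsec{\cdot}{\cdot}$ are the Stirling numbers of the first and second kind. Kabluchko and Marynych~\cite[Section~6]{KM} analyzed this expression by means of the Lah distribution. For $k=o(d)$ they placed the weak threshold at $\log(n/k)\sim d/k$, and for fixed $k$ they placed the strong one at $\log n\sim d/(\eee k)$. In the linear regime $k/d\to\rho$, $d/n\to\delta$ they obtained curves $\rho_{\rm strong}(\delta)$ and $\rho_{\rm weak}(\delta)$, with $\rho_{\rm weak}(\delta)\sim1/|\log\delta|$ as $\delta\downarrow0$.

Later work extended this analysis to positive hulls~\cite{KS} and proved further limit theorems for Lah distributions~\cite{IKMW}. The extremality of one prescribed point of the walk was studied in~\cite{Eldan,TY}, and the case of $d+2$ points was solved in~\cite{KP}. To our knowledge, the behavior of $p(n,d,k)$ between the two thresholds has remained unknown, even for $k=1$ and Gaussian increments.

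\subsection{Summary of results}
Our results hold for every walk satisfying (Ex) and (GP).
\begin{itemize}
\item[(a)] The main result, Theorem~\ref{theo:main}, states that as $L:=\log(n/k)\to\infty$,
$$
p(n,d,k)\to
\begin{cases}
1,&\text{if } d-\eee kL-2k\to+\infty,\\
0,&\text{if } d\leq \eee k\,(L-c_0\sqrt{L\log L}),
\end{cases}
$$
where $c_0$ is an absolute constant. No restriction on the growth of $k$ is needed.
\item[(b)] For every $k=o(d)$, neighborliness is therefore lost at $\log(n/k)\sim d/(\eee k)$; see Corollary~\ref{cor:sublinear}. For example, the first point which is not a vertex appears after $\eee^{d/\eee+o(d)}$ steps.
\item[(c)] In Section~\ref{sec:euler} we bound $1-p(n,d,k)$ by an expression in which Eulerian numbers replace the Stirling numbers of the second kind in~\eqref{eq:KVZ}.
\item[(d)] In the linear regime this gives neighborliness up to a curve $\rho_{\rm Eul}(\delta)$ lying strictly above $\rho_{\rm strong}(\delta)$ for all $\delta\in(0,1)$. As $\delta\uparrow1$ it tends to the optimal value $1/2$. As $\delta\downarrow0$, the true threshold is asymptotic to $1/(\eee|\log\delta|)$. See Theorem~\ref{theo:linear}.
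\end{itemize}
The main work is the second line of~(a). In Section~\ref{sec:construction} we choose random sets of increments, take the linear dependence among their sums, and prescribe an order of the increments in which this dependence exhibits a non-face. In Section~\ref{sec:properties} we show that the prescribed order is well spread. A random order then nearly agrees with one of the prescribed ones, by the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and Frankston, Kahn, Narayanan and Park~\cite{FKNP}.

Several ideas are borrowed. The description of faces by kernels and Weyl chambers comes from~\cite{KVZ}. The passage between orderings and cycles goes back to Spitzer~\cite{Spitzer} and Barndorff-Nielsen and Baxter~\cite{BNB}; see~\cite{BZ} for a recent general form. Counting regions of an arrangement by their optimal vertices is due to Greene and Zaslavsky~\cite{GZ}. Sharpening a first moment bound by counting only extremal solutions is familiar from random satisfiability~\cite{KKKS}.

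\section{Affine dependences and their ascents}\label{sec:prelim}

\subsection{Generic increments}
By (Ex), we may reorder the increments by an independent uniform permutation $\sigma$ and condition on their original values. All our estimates will be uniform in this conditioning. By (Ex) and (GP), almost surely any $d+1$ of the points $S_0,\ldots,S_n$ are affinely independent, for every value of $\sigma$. Small perturbations of the increments therefore do not change which sets span faces.

We may thus assume that $\xi_j$ consists of the first $d$ coordinates of $x_{\sigma(j)}$, where $x_1,\ldots,x_n\in\R^{n+1}$ are deterministic and all their coordinates are algebraically independent. For $v\in\R^n$, let $Y_r(v)\in\R^r$ consist of the first $r$ coordinates of $\sum_jv_jx_{\sigma(j)}$. A nonzero integer polynomial cannot vanish at our coordinates, so
\begin{equation}\label{eq:generic}
u_1,\ldots,u_r\in\Z^n\text{ linearly independent}\quad\Longrightarrow\quad Y_r(u_1),\ldots,Y_r(u_r)\text{ linearly independent}.
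\end{equation}

\subsection{Ascents and blocks}
For $v\in\R^n$ put $v_0=v_{n+1}=0$. An \emph{ascent} of $v$ is an index $i\in\{0,\ldots,n\}$ with $v_i<v_{i+1}$. Their number is denoted by $\asc(v)$. Note that $\asc(v+v')\leq\asc(v)+\asc(v')$.

\begin{lemma}\label{lem:criterion}
The polytope $C_{n,d}$ fails to be $k$-neighborly if and only if $Y_d(v)=0$ for some $v\neq0$ with $\asc(v)\leq k$.
\end{lemma}
\begin{proof}
With $\lambda_i:=v_i-v_{i+1}$ we have $\sum_i\lambda_i=0$ and $\sum_i\lambda_iS_i=Y_d(v)$. So the kernel of $Y_d$ corresponds to the affine dependences of $S_0,\ldots,S_n$, and ascents correspond to negative coefficients. By general position, a $k$-set $I$ spans a face if and only if some affine function vanishes at $S_i$ for $i\in I$ and is positive at the other points. By the theorem of the alternative, this fails if and only if some nonzero affine dependence is nonnegative outside $I$.
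\end{proof}

By \emph{blocks} we mean nonzero vectors in $\{0,\pm1\}^n$ with disjoint supports. If $\gamma$ is a linear functional on $\R^n$ and $E$ is a set of indices, we write $\gamma(E):=\gamma(\1_E)$.

\begin{lemma}\label{lem:blocks}
Let $X$ be the span of $D+1$ blocks, and let $g(u)$ be the last coordinate of $Y_{D+2}(u)$.
\begin{itemize}
\item[(a)] There is a unique $v=\sum_Bv_BB\in X$ with $Y_{D+1}(v)=(0,\ldots,0,1)$. The numbers $|v_B|$ are nonzero and pairwise distinct.
\item[(b)] There is a unique functional $\gamma$ which vanishes on $X$ and differs from $g$ by a linear combination of the coordinates of $Y_{D+1}$. It is nonzero on $\Z^n\setminus X$. If $Y_{D+1}(\tilde v)=Y_{D+1}(v)$, then $\gamma(\tilde v)=g(\tilde v)-g(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
By~\eqref{eq:generic}, $Y_{D+1}$ is a bijection from $X$ to $\R^{D+1}$, which defines $v$ and $\gamma$. If $v_B=0$ or $v_B=\pm v_{B'}$, then $v$ is a combination of $D$ independent integer vectors, and $Y_D(v)=0$ contradicts~\eqref{eq:generic}. The second claim of~(b) is~\eqref{eq:generic} with $r=D+2$. Finally, $\gamma(\tilde v)=\gamma(\tilde v-v)=g(\tilde v-v)$.
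\end{proof}

We shall also use the \emph{cycle lemma}: if reals placed on a circle sum to zero and no proper arc does, then exactly one starting point makes all proper partial sums positive.

\section{An Eulerian bound}\label{sec:euler}
The Eulerian number $\eulerian{r}{i}$ counts the permutations of $r$ elements with $i$ ascents.

\begin{theorem}[Eulerian bound]\label{theo:euler}
We have
$$
1-p(n,d,k)\leq\frac{2}{n!}\sum_{r=d+1}^{n}\stirling{n+1}{r+1}\sum_{i=0}^{k-1}\eulerian{r}{i}.
$$
\end{theorem}
\begin{proof}
Fix $\sigma$ for which $C_{n,d}$ is not $k$-neighborly. Let $D\in\{d,\ldots,n-1\}$ be maximal such that $\ker Y_D$ contains a nonzero vector with at most $k$ ascents. Choose such a vector with the fewest ascents, let $I\neq\varnothing$ be its set of ascents, and put
$$
P:=\{v\in\ker Y_D: v_i\geq v_{i+1}\text{ for all }i\notin I\}.
$$
By minimality, every nonzero $v\in P$ has ascent set exactly $I$. Hence $P\setminus\{0\}$ is convex. By maximality of $D$, the last coordinate of $Y_{D+1}$ does not vanish there, so it has a constant sign $\eps$. The slice of $P$ on which this coordinate equals $\eps$ is a polytope. Let $v$ be a vertex of it which minimizes the functional $g$ of Lemma~\ref{lem:blocks}.

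Place $0,1,\ldots,n$ on a circle and cut it into the maximal arcs on which $v$ is constant. The indicators of the arcs not containing $0$ are blocks; let $X$ be their span. There are at least $D+1$ of them by~\eqref{eq:generic}, and at most $D+1$ because $v$ is a vertex. So $\eps v$ is the vector of Lemma~\ref{lem:blocks}. Put $z_j:=\gamma(\{j\})$ for $j\geq1$ and $z_0:=-(z_1+\cdots+z_n)$. The $z_j$ sum to zero over each of the $D+2$ arcs.

Let $E$ be a proper initial segment of an arc. Put $u:=\1_E$ if $0\notin E$ and $u:=\1_E-\1$ otherwise, and choose $u'\in X$ with $Y_{D+1}(u+u')=0$. For small $t>0$ the vector $v+t(u+u')$ stays in the slice, since the only tie which is broken becomes a descent. Hence $\sum_{j\in E}z_j=\gamma(u)=g(u+u')\geq0$. The inequality is strict because $u\notin X$. Thus each arc starts at the point given by the cycle lemma.

Label position $j\geq1$ by $\sigma(j)$ and position $0$ by $0$. Closing up the arcs gives a permutation of $\{0,\ldots,n\}$ with $D+2$ cycles. Together with $\eps$, it determines $v$ and $z$ as functions of the labels, and hence the starting point of each arc. To recover $\sigma$, it remains to give the cyclic order of the arcs. They carry $D+2$ distinct values of $v$, and the order has at most $k$ cyclic ascents. Starting from the largest value, we see that there are $\sum_{i<k}\eulerian{D+1}{i}$ such orders. Summing over $\eps$ and $r=D+1$ proves the theorem.
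\end{proof}

\begin{remark}
For $n=d+1$ and $k\leq d/2$ the bound is an equality, by the result of Kabluchko and Panzo~\cite{KP}.
\end{remark}

\begin{corollary}\label{cor:chernoff}
If $s,t>0$ and $q:=s(1-\eee^{-t})/t<1$, then
$$
1-p(n,d,k)\leq 2\,\eee^{tk}(1-\eee^{-s})^{-n}\frac{q^{d+1}}{1-q}.
$$
\end{corollary}
\begin{proof}
By \cite[(6.21)]{GKP}, $\frac{r!}{n!}\stirling{n+1}{r+1}=\sum_{i\leq n}\frac{r!}{i!}\stirling{i}{r}$. This is the sum of the Taylor coefficients of $(-\log(1-z))^r$ up to order $n$. Taking $z=1-\eee^{-s}$ bounds it by $s^r(1-\eee^{-s})^{-n}$. For independent uniform variables $U_i$ on $[0,1]$ we have, by~\cite{Tanny} and Markov's inequality,
$$
\frac1{r!}\sum_{i<k}\eulerian{r}{i}=\P[U_1+\cdots+U_r<k]\leq\eee^{tk}\Big(\frac{1-\eee^{-t}}{t}\Big)^r.
$$
Multiply the two bounds and sum over $r>d$.
\end{proof}

\section{Combinatorial construction of a non-face}\label{sec:construction}

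\subsection{Parameters}
In this section and the next, $L=\log(n/k)$ exceeds a large absolute constant, and all implied constants are absolute. Let $M$ be the power of $2$ in $[L^{10},2L^{10})$, and let $b$ be the largest power of $2$ with $\log b\leq\sqrt{L\log L}$. Put
\begin{gather*}
m:=\Big\lfloor\frac{L}{\log b}\Big\rfloor-1,\qquad H:=\sum_{j=M}^{b/M}\frac1j,\qquad h:=\lfloor\eee H-6\log L\rfloor,\qquad\Lambda:=\frac{H^h}{h!},\\
\Delta:=hb/M,\qquad k_0:=k-\lfloor k/L\rfloor,\qquad D:=k_0(m(h+1)+1)-1.
\end{gather*}
Since $\log b-2\log M\leq H\leq\log b$, we have
\begin{equation}\label{eq:parameters}
k_0b^{m+1}\leq n,\qquad mh\leq\eee L,\qquad D\geq\eee k\big(L-O(\sqrt{L\log L})\big),\qquad\Lambda\geq L^2.
\end{equation}
For the last inequality, use $h!\leq\eee\sqrt h\,(h/\eee)^h$ and $h\log(\eee H/h)\geq h(\eee H-h)/(\eee H)\geq3\log L$. This is where the constant $\eee$ of the threshold arises.

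Regard the first $k_0b^{m+1}$ indices, in their natural order, as the leaves of $k_0$ complete $b$-ary trees of height $m+1$. A node of \emph{level} $\ell$ is identified with the interval of $b^\ell$ leaves below it. Let $\mathcal U$ be the set of nodes of levels $1,\ldots,m$. A family $\omega=(\omega_u)_{u\in\mathcal U}$ of orderings of the children of these nodes rearranges the indices. We identify $\omega$ with the set of pairs $(u,\omega_u)$.

\subsection{The construction}
The random choices in the first two steps are independent of $\sigma$ and of each other.

\medskip\noindent\emph{Step 1: paths.}
In each tree choose a uniform leaf $u_0$. Its ancestors $u_1,\ldots,u_m\in\mathcal U$ form a \emph{path} and are called \emph{active}. The child $u_{\ell-1}$ of $u_\ell$ is called \emph{marked}.

\medskip\noindent\emph{Step 2: blocks.}
At each active node $u$ choose a uniform ordering $\pi^0_u$ of the children. Choose integers $j_1,\ldots,j_h$, each equal to $j$ with probability $1/(Hj)$ for $M\leq j\leq b/M$, and a uniform integer $j_+\in[b/4,b/2)$. Delete the marked child from $\pi_u^0$ and cut the remaining list into consecutive pieces of lengths $j_1,\ldots,j_h,j_+$ and a final piece.

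The first $h$ pieces, taken up to rotation, are the \emph{cycles} of $u$. The last two, taken as sets, are denoted by $R^+$ and $R^-$. They consist of $r_+,r_-\geq b/4$ children. The \emph{configuration} $\tau_u$ consists of the unordered family of cycles together with $R^+$ and $R^-$. Given the paths, each possible configuration has probability
\begin{equation}\label{eq:config}
h!\prod_{i=1}^h\frac1{Hj_i}\cdot\frac4b\cdot\frac{j_1\cdots j_h\,r_+!\,r_-!}{(b-1)!}=\frac4\Lambda\cdot\frac{r_+!\,r_-!}{b!}.
\end{equation}

We view sets of children also as sets of indices. As blocks we take the indicators of the chosen leaves, the indicators of all cycles, and at each active node the \emph{signed block} $\1_{R^+}-\1_{R^-}$. These are $D+1$ blocks. Let $v$ and $\gamma$ be given by Lemma~\ref{lem:blocks}, and let $w_u$ be the coefficient of the signed block of $u$. Of the two sets $R^\pm$, let $R_u$ be the one on which $v=|w_u|$ and $R'_u$ the one on which $v=-|w_u|$.

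\medskip\noindent\emph{Step 3: orderings.}
Put $\Delta_u:=\Delta-(j_1+\cdots+j_h)\geq0$. Consider triples consisting of an ordering of the children in $R_u$, an ordering of those in $R_u'$, and an integer $a\in\{0,\ldots,\Delta_u\}$. A triple is \emph{admissible} if the first $a$ partial sums of $\gamma$ along the first ordering are positive and the first $\Delta_u-a$ partial sums along the second are negative. Write the number of admissible triples as $W_u\,r_+!\,r_-!$.

A path is \emph{regular} if $W_u\geq1/2$ at each of its nodes and the absolute values of the coefficients $v_B$ decrease along the list
\begin{equation}\label{eq:list}
\text{leaf }u_0,\quad\text{cycles of }u_1,\quad\text{signed block of }u_1,\quad\ldots,\quad\text{cycles of }u_m,\quad\text{signed block of }u_m.
\end{equation}
No order is required among the cycles of one node.

We now define an ordering $\pi_u$ of the children of each active node. On an irregular path, put $\pi_u:=\pi_u^0$. On a regular path, choose an admissible triple uniformly, independently for different nodes, and build $\pi_u$ outwards from the marked child.
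\begin{itemize}
\item On the right place the cycles with positive coefficients, by decreasing $|v_B|$. Rotate each so that the proper partial sums of $\gamma$ are positive. Then place $R_u$ in the chosen order.
\item On the left, still reading outwards, place the cycles with negative coefficients, by decreasing $|v_B|$. Rotate each so that the proper partial sums of $\gamma$ are negative. Then place $R'_u$ in the chosen order.
\end{itemize}
The \emph{window} of $u$ consists of the cycles, the first $a$ children of $R_u$ and the first $\Delta_u-a$ children of $R'_u$. It has exactly $\Delta$ children. Let $\Gamma_i$ and $\Gamma_i'$ be the sums of $\gamma$ over the first $i$ children to the right and to the left of the marked child. By construction,
\begin{equation}\label{eq:window}
\Gamma_i\geq0\text{ and }\Gamma_i'\leq0\text{ inside the window, with equality exactly at the ends of cycles.}
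\end{equation}
The outcome of the construction is the random set $A:=\{(u,\pi_u):u\text{ active}\}$.

\begin{lemma}\label{lem:ascents}
Let $N_{\rm irr}$ be the number of irregular paths. For every $\omega$, the vector $v$ rearranged by $\omega$ has at most
$$
k_0+(m(h+3)+2)N_{\rm irr}+(mb+2)\,|A\setminus\omega|
$$
ascents.
\end{lemma}
\begin{proof}
By subadditivity it suffices to consider the part of $v$ supported in one tree. It can jump only at the two ends of $u_m$ and between consecutive children of active nodes, so it has at most $mb+2$ ascents.

Now suppose that $\omega_u=\pi_u$ along the whole path. If the path is irregular, each node contributes at most $h+3$ jumps. If it is regular, then by~\eqref{eq:list} the vector is nonpositive and nonincreasing to the left of $u_0$, and nonnegative and nonincreasing to the right of $u_0$. Its absolute value is largest at $u_0$. So it has exactly one ascent, immediately before or after $u_0$.
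\end{proof}

\section{Basic properties of the construction}\label{sec:properties}

\subsection{Spreadness}
A random set $A$ is \emph{$\theta$-spread} if $\P[S\subset A]\leq\theta^{|S|}$ for every set $S$.

\begin{proposition}\label{prop:spread}
Conditionally on $\sigma$, the set $A$ is $\theta$-spread with $\theta:=\frac1{b!}\big(\frac1b+\frac{16}\Lambda\big)$.
\end{proposition}
\begin{proof}
We may assume that $S$ prescribes one ordering at each node of a set $J\subset\mathcal U$. All nodes of $J$ are active with probability at most $b^{-|J|}$. Condition on paths for which they are.

Fix $J_1\subset J$, and consider the event that $S\subset A$ and that $J_1$ is the set of nodes of $J$ lying on regular paths. It requires $\pi_u^0$ to be the prescribed ordering for $u\in J\setminus J_1$, which has probability $b!^{-|J\setminus J_1|}$. Condition further on Step~2 at all active nodes outside $J_1$. For each $u\in J_1$ specify the position of the window and the sign of $w_u$; there are at most $2(\Delta+1)\leq2b$ possibilities. We claim that at most one family $(\tau_u)_{u\in J_1}$ is compatible with these data.

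Suppose that $\tau$ and $\tilde\tau$ are both compatible, and mark the objects belonging to $\tilde\tau$ by a tilde. We evaluate $\gamma(\tilde v)$. Blocks that do not belong to nodes of $J_1$ are common to both families and contribute $0$. For $u\in J_1$, let $c_1,\ldots,c_p$ and $c'_1,\ldots,c'_{p'}$ be the children to the right and to the left of the marked child, numbered outwards. By Abel summation, the blocks of $u$ contribute
$$
|\tilde w_u|(\Gamma_p-\Gamma'_{p'})+\sum_{i<p}\big(\tilde v(c_i)-\tilde v(c_{i+1})\big)\Gamma_i+\sum_{i<p'}\big(\tilde v(c'_i)-\tilde v(c'_{i+1})\big)\Gamma'_i.
$$
The first term vanishes, since $\Gamma_p-\Gamma'_{p'}=\gamma(R_u)-\gamma(R_u')=0$. The differences of $\tilde v$ are nonzero exactly at the ends of the cycles of $\tilde\tau_u$, which lie in the common window. There they are positive in the first sum and negative in the second. By~\eqref{eq:window}, we get $\gamma(\tilde v)\geq0$, with equality only if every end of a cycle of $\tilde\tau$ is an end of a cycle of $\tau$.

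By Lemma~\ref{lem:blocks}, $\gamma(\tilde v)=g(\tilde v)-g(v)$. By symmetry, $g(v)-g(\tilde v)\geq0$ as well. So equality holds in both, and the two families have the same cycles and the same sets $R_u,R'_u$. The signs of $w_u$ then identify $R^\pm$, which proves the claim.

The data also determine the admissible triples, each of which is chosen with probability at most $2/(r_+!\,r_-!)$. By~\eqref{eq:config}, one specification thus has probability at most $(8/(\Lambda b!))^{|J_1|}$. Altogether,
$$
\P[S\subset A\mid\sigma]\leq b^{-|J|}\sum_{J_1\subset J}b!^{-|J\setminus J_1|}\Big(\frac{16b}{\Lambda b!}\Big)^{|J_1|}=\theta^{|J|}.\qedhere
$$
\end{proof}

\subsection{Regularity of the paths}
From now on in this section, probabilities refer to both $\sigma$ and the construction.

\begin{proposition}\label{prop:regular}
Each path is irregular with probability $O(L^{-3})$.
\end{proposition}

The proof follows three lemmas. The first uses the Kolmogorov--Rogozin inequality~\cite{Rogozin}: if $X_i$ are independent, $\lambda>0$ and $Q(X):=\sup_x\P[x\leq X\leq x+\lambda]$, then $Q(\sum_iX_i)=O\big((\sum_i(1-Q(X_i)))^{-1/2}\big)$.

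\begin{lemma}\label{lem:returns}
Let $z_0,\ldots,z_N$ be a uniform ordering of $N+1$ nonzero reals, and let $y\in\R$. Then
$$
\sum_{i=0}^N\P\big[|y+z_1+\cdots+z_i|\leq12|z_0|\big]=O(\sqrt{N+1}).
$$
\end{lemma}
\begin{proof}
Let $\eta_1,\ldots,\eta_N$ be independent Bernoulli variables with parameter $x$. If $x$ is uniform on $[0,1]$, their sum is uniform on $\{0,\ldots,N\}$. The left-hand side therefore equals
$$
(N+1)\int_0^1\P\Big[\Big|y+\sum_{i=1}^N\eta_iz_i\Big|\leq12|z_0|\Big]\,{\rm d}x.
$$
Condition on $z_0$ being the $r$-th largest number in absolute value. The Kolmogorov--Rogozin inequality with $\lambda=|z_0|/2$ bounds the probability by $O((r\min\{x,1-x\})^{-1/2})$. Integrate over $x$ and average over $r\in\{1,\ldots,N+1\}$.
\end{proof}

The second lemma expresses that small blocks receive large coefficients. Fix a node $u=u_\ell$ of a path and write $w=w_u$. Let $B_*$ be the signed block of $u_{\ell-1}$, or the block of the leaf $u_0$ if $\ell=1$. We consider a set $Z$ and a block $B$ of one of two kinds:
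\begin{itemize}
\item[(i)] $Z=R^+$, and $B$ is $B_*$ or the block of a given cycle of $u$;
\item[(ii)] $Z$ is a given cycle of $u$, and $B=B_*$.
\end{itemize}
Here cycles are numbered as in Step~2. Let $v_Z$ be the value of $v$ on $Z$.

\begin{lemma}\label{lem:separation}
In both cases, $\P\big[|v_Z+w|>\frac12(|v_B|+|w|)\big]=O(L^{-4})$.
\end{lemma}
\begin{proof}
Sizes are counted in indices in this proof. Put $\beta:=b^\ell/M$ in case~(i) and $\beta:=b^{\ell-1}$ in case~(ii). Then $\beta$ is a power of $2$, and the support $\bar B$ of $B$ has size at most $\beta$. Write $|Z|=j\beta+j'$ with $0\leq j'<\beta$. The variable $j$ is independent of $j'$ and of the sizes of all other pieces except $R^-$. It satisfies $j\geq M/4$ and $\P[j=i]=O(1/i)$.

Condition on $j'$ and on these other sizes. Since $\sigma$ is uniform, we may regard the other pieces and $Z\cup R^-$ as fixed sets and take $Z=F_0\cup F_1\cup\cdots\cup F_j$. Here $F_0,F_1,\ldots$ are fixed disjoint subsets of $Z\cup R^-$ with $|F_0|=j'$ and $|F_i|=\beta$ for $i\geq1$. Since $r_-\geq b/4$, at least $2\beta$ \emph{spare} indices of $Z\cup R^-$ lie in no $F_i$. Put $\Pi:=\bar B\cup Z\cup R^-$.

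Let $\phi$ be a nontrivial linear combination of the coordinates of $Y_D$ which vanishes on the following $D-1$ vectors. In case~(i), take all blocks except $B$ and the signed block of $u$. In case~(ii), omit also the block of $Z$ and add the vector $\1_{R^+}-\1_\Pi$. The coefficients of this combination can be chosen independently of $j$ and of the order of the increments inside $\Pi$. By~\eqref{eq:generic}, $\phi(F)\neq0$ for every nonempty $F\subset\Pi$.

Substituting $\1_{R^-}=\1_\Pi-\1_Z-\1_{\bar B}$ into $\phi(v)=0$ gives
$$
(v_Z+w)(\phi(Z)-\vartheta)=-v_B\phi(B)-w\phi(\bar B),
$$
where $\vartheta=\phi(\Pi)/2$ in case~(i) and $\vartheta=0$ in case~(ii). Let $B^\pm$ be the sets on which $B=\pm1$. The event of the lemma then implies
\begin{equation}\label{eq:small}
|\phi(Z)-\vartheta|\leq2\big(|\phi(B^+)|+|\phi(B^-)|\big).
\end{equation}

We next replace $B^\pm$ by sets of size exactly $\beta$. Let $E\subset T$ with $|E|<\beta$ and $|T|=2\beta$. Choose disjoint $E',E''\subset T\setminus E$ with $|E'|=|E|$ and $|E''|=\beta-|E|$. Then
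$$
2\phi(E)=\phi(E\cup E'')-\phi(E'\cup E'')+\phi(E\cup E').
$$
If $|E\cup E'|\geq\beta$, split off a subset of size $\beta$. What remains is a set $\tilde E\subset T$ with $|\tilde E|<\beta$ and $|\tilde E|\equiv2|E|\pmod\beta$. So $|\phi(E)|\leq\frac32\max_F|\phi(F)|+\frac12|\phi(\tilde E)|$, with the maximum over at most three sets of size $\beta$. After $\log_2\beta$ iterations the remainder is empty. Hence $|\phi(E)|\leq3\max_F|\phi(F)|$ for a deterministic family of $O(L)$ subsets $F\subset T$ of size $\beta$. The same is trivially true if $|E|=\beta$.

Apply this to $E=B^\pm$, completing $E$ to $T$ by spare indices. Then~\eqref{eq:small} implies that for one of $O(L)$ sets $F$ of size $\beta$, disjoint from all $F_i$,
\begin{equation}\label{eq:small2}
|\phi(F_0)-\vartheta+\phi(F_1)+\cdots+\phi(F_j)|\leq12|\phi(F)|.
\end{equation}
Fix $F$ and $N$. Condition on the increments outside $F,F_1,\ldots,F_N$ and on the unordered family of the sums over these $N+1$ sets. This fixes the coefficients of $\phi$ and the number $\phi(F_0)-\vartheta$, and leaves the $N+1$ sums in uniform order. By Lemma~\ref{lem:returns}, the probabilities of~\eqref{eq:small2} for $j=1,\ldots,N$ sum to $O(\sqrt N)$.

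Summing over dyadic ranges of $j\geq M/4$ with the weights $O(1/j)$, we find that~\eqref{eq:small2} has probability $O(M^{-1/2})=O(L^{-5})$. A union bound over $F$ completes the proof.
\end{proof}

The third lemma uses Spitzer's combinatorial lemma~\cite{Spitzer}: for finitely many reals with no vanishing subsum, there are as many orderings with all partial sums positive as permutations with all cycle sums positive.

\begin{lemma}\label{lem:persistence}
For each node $u$ of a path, $\P[W_u<1/2]=O(L^{-4}\log b)$.
\end{lemma}
\begin{proof}
Put $K:=\lfloor L^9\rfloor$, so that $K\Delta\leq b/4$. Let $t_1,\ldots,t_\nu$ be the cycle lengths of an auxiliary uniform permutation of $\Delta_u$ elements. Independently in $R^+$ and in $R^-$, choose uniformly at random disjoint sets of children, $K$ of size $t_i$ for each $i\leq\nu$. Let $p_i$ be the proportion of the $K$ sets with index $i$ in $R_u$ on which $\gamma$ is positive. Let $p_i'$ be the proportion of those in $R'_u$ on which $\gamma$ is negative. We claim that
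\begin{equation}\label{eq:W}
W_u=\E\Big[\prod_{i=1}^\nu(p_i+p_i')\,\Big|\,\sigma,\text{ Steps 1 and 2}\Big].
\end{equation}

By Spitzer's lemma, $W_u$ is the sum over $a$ of the probability of the following event: a uniform permutation of $a$ random children of $R_u$ has only positive cycle sums, and an independent uniform permutation of $\Delta_u-a$ random children of $R'_u$ has only negative ones. On the other side, expanding the product in~\eqref{eq:W} colors the cycles of the auxiliary permutation with two colors. A colored permutation is a pair of permutations of complementary subsets, and $\binom{\Delta_u}{a}/\Delta_u!=1/(a!\,(\Delta_u-a)!)$. So the two expressions agree.

Since $\prod_ix_i\geq1-\sum_i|x_i-1|$ for $x_i\geq0$, it follows that
$$
\P[W_u<1/2]\leq2\,\E(1-W_u)_+\leq2\,\E\sum_{i=1}^\nu|p_i+p_i'-1|.
$$
Fix $i$ and all the chosen index sets. The $i$-th term is the absolute difference between the proportions of $\gamma$-positive sets among the $K$ sets in $R^+$ and among the $K$ sets in $R^-$. Condition on the increments outside these $2K$ sets and on the unordered family of their sums. The sums belonging to $R^+$ then form a uniformly random half of the family.

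Viewed as a functional on $\R^{D+2}$, $\gamma$ vanishes on the images of the $D$ blocks other than the signed block of $u$. So it lies in a two-dimensional space fixed by the conditioning, and it has at most $4K$ possible sign patterns on the $2K$ sums. For each pattern, the difference of proportions exceeds $x$ with probability at most $2\eee^{-Kx^2/2}$, by Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}. Hence the $i$-th term has mean $O(\sqrt{(\log K)/K})=O(L^{-4})$. Finally, $\E\nu\leq1+\log b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Lemma~\ref{lem:separation} concerns $m(2h+1)=O(L)$ pairs $(Z,B)$ along a path, and $m\log b\leq L$. So with probability $1-O(L^{-3})$ none of the events of Lemmas~\ref{lem:separation} and~\ref{lem:persistence} occurs.

In case~(i) we have $v_Z=w$, so $|w|\leq|v_B|/3$. This holds in particular for $B=B_*$. In case~(ii) we then get $|v_Z|\leq|w|+\frac12(|v_{B_*}|+|w|)\leq|v_{B_*}|$. The absolute values of the coefficients are distinct, so they decrease along~\eqref{eq:list}.
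\end{proof}

\section{Threshold phenomena for neighborliness}\label{sec:thresholds}

\subsection{The sharp threshold}
We need the following version of the spread lemma~\cite{ALWZ,FKNP}. A proof is included in the Appendix.

\begin{lemma}\label{lem:spread}
Let $\mathcal U$ be finite, and let $\Omega_u$, $u\in\mathcal U$, be sets of cardinality $Q\geq2$. Let $A$ be a $\theta$-spread random set of pairs $(u,\pi)$, $\pi\in\Omega_u$, containing at most one pair for each $u$. Let $\mathcal A$ be the set of its possible values. If $\omega$ is uniform on $\prod_u\Omega_u$, then for every $r\in\N$,
$$
\E\min_{A'\in\mathcal A}|A'\setminus\omega|\leq(\eee\theta Qr)^r\,\E|A|.
$$
\end{lemma}

\begin{theorem}[Sharp threshold for neighborliness]\label{theo:main}
Assume \textup{(Ex)} and \textup{(GP)}, and let $L=\log(n/k)$. There is an absolute constant $c_0$ such that the following holds.
\begin{itemize}
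\item[(a)] If $n\geq2k$ and $d\geq\eee kL+2k+x$, then $p(n,d,k)\geq1-2\eee^{-x}$.
\item[(b)] If $L\geq c_0$ and $d\leq\eee k(L-c_0\sqrt{L\log L})$, then $p(n,d,k)\leq c_0/L$.
\end{itemize}
\end{theorem}
\begin{proof}
For~(a), apply Corollary~\ref{cor:chernoff} with $s=L$ and $t=\eee L$. Then $q\leq1/\eee$ and $(1-k/n)^{-n}\leq\eee^{2k}$.

For~(b), we have $D\geq d$ by~\eqref{eq:parameters} if $c_0$ is large. So every vector $v$ produced by the construction is nonzero and satisfies $Y_d(v)=0$. Let $\mathcal E$ be the event that
$$
(m(h+3)+2)N_{\rm irr}\leq k/(2L).
$$
Since $m(h+3)+2=O(L)$, Proposition~\ref{prop:regular} and Markov's inequality give $\P[\mathcal E^c]=O(1/L)$. Hence $\P[\mathcal E\mid\sigma]\geq1/2$ for all $\sigma$ outside a set of probability $O(1/L)$.

Fix such a $\sigma$. By Proposition~\ref{prop:spread}, the law of $A$ given $\mathcal E$ is $2\theta$-spread, and $2\theta\,b!=O(L^{-2})$ by~\eqref{eq:parameters}. Let $\mathcal A$ be its support, and let $\omega$ be a uniform family of orderings, independent of $\sigma$. Lemma~\ref{lem:spread} with $Q=b!$ and $r=\lceil3L\rceil$ gives
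$$
\E\min_{A'\in\mathcal A}|A'\setminus\omega|\leq\eee^{-3L}km.
$$
We have $m\leq L$ and $b\leq\eee^L$. So with probability $1-O(1/L)$ there is an outcome of the construction for which $\mathcal E$ holds and $(mb+2)|A\setminus\omega|\leq k/(2L)$. By Lemma~\ref{lem:ascents}, its vector $v$, rearranged by $\omega$, has at most $k_0+k/L<k+1$ ascents.

By Lemma~\ref{lem:criterion}, the convex hull of the walk with increments rearranged by $\omega$ is then not $k$-neighborly. This walk has the same law as the original one, which proves~(b).
\end{proof}

\subsection{The constant \texorpdfstring{$k$}{k} regime and the intermediate regime}

\begin{corollary}[Sharp threshold for $k=o(d)$]\label{cor:sublinear}
Let $d\to\infty$, let $k=o(d)$ be bounded or not, and fix $\eps>0$. Then
$$
p(n,d,k)\to
\begin{cases}
1,&\text{if } d\leq n\leq k\exp\{(1-\eps)d/(\eee k)\},\\
0,&\text{if } n\geq k\exp\{(1+\eps)d/(\eee k)\}.
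\end{cases}
$$
\end{corollary}
\begin{proof}
In the first case $d-\eee kL-2k\geq\eps d-2k\to\infty$. In the second case $L\to\infty$ and $d\leq\eee kL/(1+\eps)$. Apply Theorem~\ref{theo:main}.
\end{proof}

For fixed $k$ the first case is contained in~\cite{KM}. The second case shows that its constant cannot be improved for any walk.

\subsection{The regime of linearly growing \texorpdfstring{$k$}{k}}
For $\rho,\delta\in(0,1)$ define
\begin{gather*}
I_{\rm Eul}(\rho):=\sup_{t>0}\big\{\log t-\rho t-\log(1-\eee^{-t})\big\},\qquad
I_{\rm Lah}(\rho):=\max_{t>0}\big\{\log t-\rho t-\rho\log(1-\eee^{-t})\big\},\\
G(\delta):=\min_{s>0}\big\{\log s-\delta^{-1}\log(1-\eee^{-s})\big\}.
\end{gather*}
With $\psi(x):=x\log x/(x-1)$, the last two extrema are attained at $\eee^t=\psi^{-1}(1/\rho)$ and $\eee^{-s}=\psi^{-1}(\delta)$. So the equation which defines $\rho_{\rm strong}(\delta)$ in~\cite[Section~6.3]{KM} reads $I_{\rm Lah}(\rho)=G(\delta)$. It is proved there that the expected number of non-faces tends to $0$ if $I_{\rm Lah}(\rho)>G(\delta)$, and to $\infty$ if $I_{\rm Lah}(\rho)<G(\delta)$.

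On $(0,1/2]$ the function $I_{\rm Eul}$ is the Cram\'er function of the uniform law on $[0,1]$. It decreases continuously and strictly from $+\infty$ to $0$, and it vanishes on $[1/2,1)$. Since $G(\delta)>0$, the equation $I_{\rm Eul}(\rho)=G(\delta)$ has a unique solution $\rho_{\rm Eul}(\delta)\in(0,1/2)$.

\begin{theorem}[Neighborliness in the linear regime]\label{theo:linear}
Let $d\to\infty$, $k/d\to\rho\in(0,1)$ and $d/n\to\delta\in(0,1)$.
\begin{itemize}
\item[(a)] If $\rho<\rho_{\rm Eul}(\delta)$, then $p(n,d,k)=1-O(\eee^{-\eta d})$ for some $\eta>0$.
\item[(b)] We have $\rho_{\rm Eul}(\delta)>\rho_{\rm strong}(\delta)$ for every $\delta$, and $\rho_{\rm Eul}(\delta)\to1/2$ as $\delta\uparrow1$.
\item[(c)] For every $\eps>0$ there is $\delta_0>0$ such that for $\delta<\delta_0$,
$$
p(n,d,k)\to
\begin{cases}
1,&\text{if }\rho<(1-\eps)/(\eee|\log\delta|),\\
0,&\text{if }\rho>(1+\eps)/(\eee|\log\delta|).
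\end{cases}
$$
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $s$ be the minimizer in $G(\delta)$. Since $I_{\rm Eul}(\rho)>G(\delta)$, there is $t>0$ such that, with $q$ as in Corollary~\ref{cor:chernoff},
$$
\rho t+\log q-\delta^{-1}\log(1-\eee^{-s})<0.
$$
This forces $q<1$, and the bound of the corollary is exponentially small.

(b) Evaluating at the maximizer of $I_{\rm Lah}(\rho)$ shows that $I_{\rm Lah}(\rho)<I_{\rm Eul}(\rho)$. So any $\rho$ with $I_{\rm Lah}(\rho)\geq G(\delta)$ is smaller than $\rho_{\rm Eul}(\delta)$. Letting first $\delta\uparrow1$ and then $s\downarrow0$ shows that $G(\delta)\to0$, which gives the limit.

(c) Let $\kappa$ be the least number of ascents of a nonzero vector in $\ker Y_d$. By Lemma~\ref{lem:criterion}, $p(n,d,k)=\P[\kappa>k]$. Take $k'\sim xd/(\eee|\log\delta|)$. Then $\eee k'\log(n/k')/d$ converges to a limit which tends to $x$ as $\delta\downarrow0$. For $x=1-\eps$ and small $\delta$, Theorem~\ref{theo:main}(a) gives $\P[\kappa>k']\to1$.

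For $x=1+\eps$ and small $\delta$, Theorem~\ref{theo:main}(b) gives $\P[\kappa\leq k']\geq1/2$. A transposition of two increments changes $\kappa$ by at most $4$. By Maurey's concentration inequality on the symmetric group~\cite{Maurey}, $\kappa-\E\kappa$ is of order at most $\sqrt n$ in probability. Hence $\kappa\leq k'+o(n)$ with probability tending to $1$, which proves the second case.
\end{proof}

\begin{remark}
For $\rho$ slightly below $\rho_{\rm Eul}(\delta)$, the polytope is $k$-neighborly with high probability although the expected number of non-faces diverges. The gain over~\cite{KM} is small at $\delta=1/2$, where it is from $0.1498\ldots$ to about $0.1500$. As $\delta\uparrow1$ it is from $0.3798\ldots$ to $1/2$, which is optimal by Radon's theorem. We do not determine the exact threshold for fixed $\delta\in(0,1)$, and we do not know whether it depends on the law of the increments.
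\end{remark}

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:spread}}
We follow the planting argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}, with the iteration used by Tao~\cite{Tao}. Let $\mu$ be the law of $A$. Let $V$, independent of $A$, contain each pair independently with probability $q\in(0,1)$. The density of the law of $A\cup V$ with respect to that of $V$ is
$$
f(y)=\sum_{S\subset y}\mu(S)q^{-|S|}.
$$
Given $A$ and $V$, choose $A'\subset A\cup V$ with probability $\mu(A')q^{-|A'|}/f(A\cup V)$. Then
$$
\E\big[f(A\cup V)\,\eee^{|A\cap A'|}\,\big|\,A\big]=\sum_S\mu(S)(\eee/q)^{|S\cap A|}\leq\sum_{T\subset A}(\eee\theta/q)^{|T|}\leq\exp\{\eee\theta|A|/q\}.
$$
The quantity $\E\log f(A\cup V)$ is a relative entropy and hence nonnegative. Jensen's inequality thus gives $\E|A\cap A'|\leq(\eee\theta/q)\,\E|A|$.

The set $A'\setminus V$ is contained in $A\cap A'$. Since $A$ is independent of $V$, the set $A'\setminus V$ is again $\theta$-spread given $V$, and the step can be repeated. Perform $r$ steps with $q=1/(Qr)$. The union of the $r$ random sets is dominated by a set $V^*$ containing each pair independently with probability $1/Q$. Therefore,
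$$
\E\min_{A'\in\mathcal A}|A'\setminus V^*|\leq(\eee\theta Qr)^r\,\E|A|.
$$

It remains to pass from $V^*$ to $\omega$. We do so one $u$ at a time, as in McDiarmid's comparison argument~\cite{McD}. Fix $t$ and the pairs present at all other elements of $\mathcal U$. Members of $\mathcal A$ have at most one pair at $u$. So the event that the minimum is at most $t$ either holds regardless of the pairs at $u$, or holds exactly when they meet some set $T\subset\Omega_u$. In the latter case its probability is $1-(1-1/Q)^{|T|}$ for $V^*$ and $|T|/Q$ for $\omega$. The second number is at least the first. Hence the minimum for $\omega$ is stochastically at most the minimum for $V^*$. \hfill$\Box$

\end{document}
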